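\documentclass[manuscript,nonacm]{acmart}

\newcommand{\EMWC}{\textsc{Edge Multiway Cut}}
\newcommand{\PMWC}{\textsc{Planar Multiway Cut}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Planar Multiway Cut with Terminals on Few Faces: A Proof by Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study \EMWC{} on planar graphs whose terminals are covered by $k$ faces. This problem can be solved in $2^{O(k^2\log k)}n^{O(\sqrt{k})}$ time [Pandey, van Leeuwen, SODA 2022], and the exponent of $n$ is optimal under the Exponential Time Hypothesis [Marx, ICALP 2012]. The known proof needs a long analysis of the shape and homotopy of the dual of an optimum solution. We give a short proof, which also improves the running time to $2^{O(k^{3/2})}n^{O(\sqrt{k})}$. We express feasibility as a linear equation over $\Ftwo$ and show that the terms of an optimum solution can be added up so that every partial sum has a short description. The algorithm is a single recurrence over these descriptions.
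\end{abstract}

\maketitle

\section{Introduction}

A minimum cut separates two given vertices of a weighted graph as cheaply as possible. If we instead have to separate many given vertices, called \emph{terminals}, from one another, we arrive at the following problem.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\EMWC\\[2pt]
\begin{tabular}{r p{0.8\textwidth}}
\textit{Instance:} & An $n$-vertex graph $G$, terminals $T\subseteq V(G)$, and weights $\omega\colon E(G)\to\mathbb{Q}^+$.\\
\textit{Task:} & Find a minimum-weight set $C\subseteq E(G)$ such that no component of $G-C$ contains two terminals.
\end{tabular}
\end{minipage}}
\end{center}

\noindent Dahlhaus \emph{et al.}~\cite{DJPSY} proved that the problem is NP-hard already for three terminals.

\paragraph{Planar graphs.}
We write \PMWC{} for the restriction to planar graphs. It is NP-hard, but polynomial-time solvable when $|T|$ is fixed~\cite{DJPSY}. Klein and Marx~\cite{KM12} solved it in time $2^{O(|T|)}n^{O(\sqrt{|T|})}$. Marx~\cite{Marx} ruled out time $f(|T|)\,n^{o(\sqrt{|T|})}$ under the Exponential Time Hypothesis (ETH).

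\paragraph{Terminals on few faces.}
The \emph{terminal face cover number} $k$ is the least number of faces whose boundaries together contain all terminals. It is at most $|T|$ and can be much smaller. Chen and Wu~\cite{CW} gave a polynomial-time algorithm for $k=1$. Pandey and van Leeuwen~\cite{PvL} settled the general case with an algorithm that runs in time $2^{O(k^2\log k)}n^{O(\sqrt{k})}$.

\subsection{Our Contribution}

We give a short proof of the theorem of Pandey and van Leeuwen, with a better dependence on $k$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that solves \PMWC{} on instances with terminal face cover number $k$ in time $2^{O(k^{3/2})}n^{O(\sqrt{k})}$.
\end{theorem}

As in~\cite{PvL}, additions and comparisons of weights count as single steps. All numbers that arise have polynomial bit length. By Marx's lower bound, the exponent of $n$ cannot be lowered to $o(\sqrt{k})$ unless ETH fails.

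Besides the standard algorithm for finding the $k$ faces, the proof uses one outside result: a planar graph in which all vertices are close to one of $k$ centers has branchwidth $O(\sqrt{k})$~\cite{DFHT}. It does not use any earlier algorithm for multiway cuts, Steiner trees, or homotopic paths.

\subsection{Related Work}

Colin de Verdi\`ere~\cite{CdV} obtained the exponent $O(\sqrt{|T|})$ for the more general \textsc{Multicut} problem on every fixed surface. Focke \emph{et al.}~\cite{FHLM} lowered this exponent to $O(\sqrt{k})$. Their running time has a factor $f(|T|)$, so it does not yield Theorem~\ref{thm:main}.

Several of our ingredients come from earlier work. The view of a multiway cut as a union of cuts that each isolate one terminal goes back to Dahlhaus \emph{et al.}~\cite{DJPSY}. Our signatures are a form of the $\mathbb{Z}_2$-homology signatures developed for minimum cuts on surfaces by Chambers, Erickson, Fox, and Nayyeri~\cite{EN,CEFN}, and Lemma~\ref{lem:signature} is a variant of their duality between cuts and homology. Our sectors correspond to the split dual vertices of Chen and Wu~\cite{CW}. Describing sets of terminals by intervals along faces is due to Erickson, Monma, and Veinott~\cite{EMV}. The last two ideas are also central in~\cite{PvL}.

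Kisfaludi-Bak, Nederlof, and van Leeuwen~\cite{KNL} used domination to bound the treewidth of a Steiner tree together with the terminal faces. Lemma~\ref{lem:tree} adapts that idea. Finally, dynamic programming along an unknown decomposition of an optimum solution appears, for example, in the \textsc{Subset TSP} algorithm of Klein and Marx~\cite{KM14}. Our contribution is to keep one signature for every terminal, and to observe that the resulting matrix can be kept almost entirely zero.

\section{Overview}

\subsection{Previous Approaches}

The algorithms of~\cite{KM12,CdV,PvL} guess the shape of the dual of an optimum solution and then look for a cheapest drawing of that shape. They ensure that the drawing separates the terminals by prescribing the homotopy of its paths. This requires exchange arguments that bound how often the paths cross a fixed cut graph. When the number of terminals is unbounded, many Steiner trees hang from these paths, and the exchanges must preserve them. The proof in~\cite{PvL} also needs separate dynamic programs for the components of the dual, for the bridge blocks of its skeleton, for a sphere-cut decomposition of each block, and for the trees along each path.

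\subsection{Our Approach}

We do not guess a shape. Whether an edge set is a cut that isolates a terminal $t$ can be tested by parities: one for each face, and $k-1$ more. We collect these parities in a matrix with one row per terminal. A cut edge contributes to two rows, namely those of the terminals on its two sides. Any collection of contributions with the correct sum yields a multiway cut, however its edges lie in the plane (Section~\ref{sec:sums}).

We then add up the contributions of an optimum solution along a binary tree. The tree can be chosen so that, at each node, only $O(\sqrt{k})$ terminals and faces have received some but not all of their cut edges. The rows of all other terminals and the columns of all other faces are zero. Hence all partial sums lie in a small set that can be listed in advance (Section~\ref{sec:narrow}). The algorithm finds the cheapest way to reach the correct sum within this set (Section~\ref{sec:algorithm}).

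\section{Preliminaries}

\paragraph{Graphs and plane graphs.}
Graphs are simple and undirected. For a vertex set $S$, we write $\delta(S)$ for the set of edges with exactly one end in $S$. An edge set $X$ is \emph{even} or \emph{odd} on a walk according to the number of times that the walk traverses an edge of $X$, counting repetitions. Thus $\delta(S)$ is odd on a walk if and only if exactly one end of the walk lies in $S$.

Plane graphs are drawn on the sphere. Each face of a connected plane graph is an open disk bounded by a closed walk, its \emph{face walk}. A bridge appears twice in the walk of its face.

\paragraph{Branch decompositions.}
A \emph{branch decomposition} of a graph $R$ is a tree whose leaves are the edges of $R$ and whose other nodes have degree three. Each edge of the tree partitions $E(R)$ into two \emph{sides}. Its \emph{middle set} consists of the vertices of $R$ that are incident to edges of both sides. The \emph{width} of the decomposition is the largest size of a middle set. We use the following standard consequence of the excluded-grid theorem for planar graphs.

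\begin{theorem}[Demaine, Fomin, Hajiaghayi, and Thilikos~\cite{DFHT}]\label{thm:center}
For every integer $r\geq1$ there is a constant $c_r$ with the following property. If a planar graph has a set of $k$ vertices such that every vertex is at distance at most $r$ from this set, then it has a branch decomposition of width at most $c_r\sqrt{k}$.
\end{theorem}

\section{Multiway Cuts as Sums}\label{sec:sums}

Until Section~\ref{sec:proof}, we assume that $G$ is a connected plane graph and that $|T|\geq2$. We are given distinct faces $F_1,\ldots,F_k$ and a partition of $T$ into nonempty sets $T_1,\ldots,T_k$, where $T_i$ lies on the boundary of $F_i$.

\subsection{Hubs and Signatures}

Place a new vertex $h_i$, called a \emph{hub}, inside each face $F_i$. Join it to every $t\in T_i$ by an edge $s_t$, called a \emph{spoke}, drawing the spokes inside $F_i$ without crossings. The result is a connected plane graph $\hG$ with $O(n)$ edges and faces. Let $\Phi$ be its set of faces. The spokes at $h_i$ divide $F_i$ into $|T_i|$ faces of $\hG$, one between each spoke and the next spoke around $h_i$. We call these faces \emph{sectors}. From now on, $\delta$ refers to $\hG$.

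For $i=2,\ldots,k$, fix an arbitrary path $P_i$ from $h_1$ to $h_i$ in $\hG$. We use the name of a face also for its face walk, and put $\cW=\Phi\cup\{P_2,\ldots,P_k\}$.

\begin{definition}
The \emph{signature} of a set $X\subseteq E(\hG)$ is the vector $\sigma(X)\in\Ftwo^{\cW}$ that has a $1$ exactly at the walks on which $X$ is odd.
\end{definition}

We write $\sigma(e)$ for $\sigma(\{e\})$. Note that $\sigma(X)=\sum_{e\in X}\sigma(e)$.

\begin{lemma}\label{lem:signature}
A set $X\subseteq E(\hG)$ satisfies $\sigma(X)=0$ if and only if $X=\delta(S)$ for a vertex set $S$ that contains no hub.
\end{lemma}

\begin{proof}
Every walk in $\cW$ is closed or joins two hubs. Hence $\sigma(\delta(S))=0$ if $S$ contains no hub.

Conversely, let $\sigma(X)=0$. Modulo $2$, every cycle is the sum of the walks of the faces on one of its sides. Hence $X$ is even on every cycle, and therefore on every closed walk. So the parity of $X$ on a walk from $h_1$ to a vertex $v$ depends only on $v$. Let $S$ be the set of vertices for which it is odd. An edge has exactly one end in $S$ if and only if it belongs to $X$, so $X=\delta(S)$. We have $h_1\notin S$, and $h_i\notin S$ for $i\geq2$ because $X$ is even on $P_i$.
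\end{proof}

\subsection{States and Pieces}

\begin{definition}
A \emph{state} is a pair $(U,M)$, where $U\subseteq T$ and $M$ is a matrix over $\Ftwo$ with rows indexed by $T$ and columns indexed by $\cW$. States are added by the rule $(U,M)+(U',M')=(U\mathbin{\triangle}U',\,M+M')$. There are two kinds of \emph{pieces}, each with a cost and a state.
\begin{itemize}
\item For each terminal $t$, the \emph{spoke piece} of $t$ has cost $0$ and state $(\{t\},M)$, where row $t$ of $M$ is $\sigma(s_t)$ and all other rows are zero.
\item For each edge $e\in E(G)$ and any two distinct terminals $t,t'$, the \emph{edge piece} $(e,\{t,t'\})$ has cost $\omega(e)$ and state $(\emptyset,M)$, where rows $t$ and $t'$ of $M$ are $\sigma(e)$ and all other rows are zero.
\end{itemize}
The \emph{cost} and the \emph{sum} of a multiset of pieces are obtained by adding their costs and their states, respectively.
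\end{definition}

\begin{lemma}\label{lem:sound}
If a multiset of pieces has sum $(T,0)$, then the edges that occur in its edge pieces form a multiway cut. The weight of this cut is at most the cost of the multiset.
\end{lemma}

\begin{proof}
Let $C'$ be the set of these edges. The bound on its weight is clear. Fix a terminal $t$. Its spoke piece occurs an odd number of times, because the first component of the sum is $T$. Let $X\subseteq C'$ be the set of edges $e$ for which the total number of pieces $(e,\{t,t'\})$, over all $t'$, is odd. Row $t$ of the sum is then $\sigma(X\cup\{s_t\})$, and this row is zero.

By Lemma~\ref{lem:signature}, $X\cup\{s_t\}=\delta(S)$ for a set $S$ without hubs. A terminal lies in $S$ if and only if its spoke lies in $\delta(S)$, so $S\cap T=\{t\}$. Hence every path in $G$ from $t$ to another terminal uses an edge of $X\subseteq C'$.
\end{proof}

\subsection{The Pieces of an Optimum Solution}

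For the analysis, fix a minimum multiway cut $C$. Every edge of $C$ joins two distinct components of $G-C$ that both contain a terminal, since otherwise we could remove it from $C$. As $G$ is connected, it follows that every component of $G-C$ contains exactly one terminal. Let $S_t$ be the vertex set of the component that contains $t$.

Let $\hC$ consist of $C$ and all spokes, so that $\hC=\bigcup_{t\in T}\delta(S_t)$. To each spoke $s_t$ we assign the spoke piece of $t$. To each edge $e\in C$ between $S_t$ and $S_{t'}$ we assign the piece $(e,\{t,t'\})$. These pieces have total cost $\omega(C)$.

For $A\subseteq\hC$, let $x(A)=(U_A,M_A)$ be the sum of the pieces assigned to the edges of $A$. The piece of $e$ adds $\sigma(e)$ to precisely those rows $t$ with $e\in\delta(S_t)$. Therefore
\begin{equation}\label{eq:partial}
U_A=\{t\in T: s_t\in A\}
\qquad\text{and}\qquad
\text{row $t$ of $M_A$ is }\sigma\bigl(A\cap\delta(S_t)\bigr).
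\end{equation}
By Lemma~\ref{lem:signature}, $\sigma(\delta(S_t))=0$ for every $t$. In particular, $x(\hC)=(T,0)$.

\section{Narrow States}\label{sec:narrow}

We now show that the pieces of $\hC$ can be added up without leaving a small set of states. Let $b=\lceil4c_4\sqrt{k}\,\rceil$, where $c_4$ is the constant of Theorem~\ref{thm:center} for $r=4$.

\subsection{Decomposing the Optimum Solution}

\begin{definition}
A terminal $t$ \emph{touches} the edges of $\delta(S_t)$. A face $f\in\Phi$ \emph{touches} the edges of $\hC$ that appear in its walk. A set $A\subseteq\hC$ \emph{splits} a terminal or face if that terminal or face touches both an edge of $A$ and an edge of $\hC\setminus A$.
\end{definition}

\begin{lemma}\label{lem:tree}
There is a rooted binary tree with leaf set $\hC$ such that, for each node, the set of leaves in its subtree splits at most $b$ elements of $T\cup\Phi$.
\end{lemma}

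\begin{proof}
We build a planar graph $R$ from $\hG$. First, subdivide each edge $e\in\hC$ by a new vertex, also called $e$. Next, place a vertex in each face that touches an edge of $\hC$, and join it inside that face to the vertices $e$ that the face touches. Finally, contract each connected set $S_t$ to the single vertex $t$. Each step preserves planarity. The neighbors in $R$ of a vertex $e\in\hC$ are the terminals and faces that touch $e$ and, if $e$ is a spoke, its hub.

In $R$, each spoke is adjacent to a hub, each terminal to a spoke, each element of $C$ to a terminal, and each face to an element of $\hC$. So every vertex is at distance at most $4$ from one of the $k$ hubs. By Theorem~\ref{thm:center}, $R$ has a branch decomposition of width at most $b/4$.

For each $e\in\hC$, choose an edge $\rho(e)$ of $R$ incident to the vertex $e$. These edges are distinct, because $\hC$ is an independent set in $R$. Root the decomposition by subdividing one of its edges, and rename each leaf $\rho(e)$ to $e$. Delete all nodes whose subtree has no renamed leaf, and suppress all nodes with one child. This gives a rooted binary tree with leaf set $\hC$.

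Let $A$ be the set of leaves in the subtree of a node. If $A=\hC$, then it splits nothing. Otherwise, $A=\{e:\rho(e)\in B\}$ for a side $B$ of an edge of the branch decomposition. Suppose that $q\in T\cup\Phi$ touches $e\in A$ and $e'\in\hC\setminus A$. In the sequence
\[
\rho(e),\quad eq,\quad qe',\quad \rho(e')
\]
of edges of $R$, the first belongs to $B$ and the last does not. Hence one of the vertices $e,q,e'$ lies in the middle set. So every split terminal or face either lies in the middle set or touches an element of $\hC$ that does. The middle set has at most $b/4$ vertices, and each element of $\hC$ is touched by at most two terminals and two faces. The bound follows.
\end{proof}

\subsection{Describing the Partial Sums}

The next definition does not depend on the solution $C$.

\begin{definition}
A state $(U,M)$ is \emph{narrow} if there is a set $Z\subseteq T\cup\Phi$ with $|Z|\leq b$ such that
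\begin{itemize}
\item[(a)] row $t$ of $M$ is zero for every terminal $t\notin Z$;
\item[(b)] column $f$ of $M$ is zero for every face $f\notin Z$;
\item[(c)] for every sector $f\notin Z$, lying between spokes $s_t$ and $s_{t'}$, we have $t\in U$ if and only if $t'\in U$.
\end{itemize}
We denote the set of narrow states by $\cN$.
\end{definition}

\begin{lemma}\label{lem:narrow}
If $A\subseteq\hC$ splits at most $b$ elements of $T\cup\Phi$, then $x(A)$ is narrow.
\end{lemma}

\begin{proof}
Let $Z$ be the set of terminals and faces that $A$ splits. We use~\eqref{eq:partial} and the fact that $\sigma(\delta(S_t))=0$.

(a) If $t\notin Z$, then $A\cap\delta(S_t)$ is either empty or equal to $\delta(S_t)$. Both sets have signature zero.

(b) If $f\notin Z$, then $A$ contains none or all of the edges of $\hC$ in the walk of $f$. In the first case, column $f$ of $M_A$ is zero. In the second case, it equals column $f$ of $M_{\hC}$, which is also zero.

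(c) The sector $f$ touches $s_t$ and $s_{t'}$. If $f\notin Z$, then $A$ contains both spokes or neither.
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $2^{O(k^{3/2})}n^{O(\sqrt{k})}$ narrow states, and they can be listed within this time bound.
\end{lemma}

\begin{proof}
There are $n^{O(b)}$ choices for $Z$. Fix one. By (a) and (b), the nonzero entries of $M$ lie in the at most $b$ rows indexed by $Z$, and in the at most $b+k$ columns indexed by $Z$ or by a path $P_i$. This leaves at most $2^{b(b+k)}$ choices for $M$.

By (c), as we go around a hub, membership in $U$ can change only at a sector in $Z$. So $U$ is determined by one bit for a fixed terminal in each $T_i$ and one bit for each sector in $Z$. This leaves at most $2^{k+b}$ choices for $U$. As $b=O(\sqrt{k})$, going through all choices takes the stated time.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

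Let $m=|E(\hG)|$. The algorithm lists $\cN$ and fills tables $D_0,\ldots,D_m$ indexed by $\cN$. The entry $D_0[x]$ is the least cost of a piece with state $x$, or $\infty$ if there is no such piece. For $j=1,\ldots,m$, let
\begin{equation}\label{eq:dp}
D_j[x]=\min\Bigl\{D_{j-1}[x],\ \min_{\substack{y,z\in\cN\\ y+z=x}}\bigl(D_{j-1}[y]+D_{j-1}[z]\bigr)\Bigr\}.
\end{equation}
The output is $D_m[(T,0)]$. The state $(T,0)$ is narrow, as witnessed by $Z=\emptyset$.

\begin{lemma}\label{lem:algorithm}
We have $D_m[(T,0)]=\omega(C)$. This value and a multiway cut of this weight can be computed in time $2^{O(k^{3/2})}n^{O(\sqrt{k})}$.
\end{lemma}

\begin{proof}
By induction on $j$, every finite entry $D_j[x]$ is the cost of a multiset of at most $2^j$ pieces with sum $x$. Lemma~\ref{lem:sound} then gives $D_m[(T,0)]\geq\omega(C)$.

For the other inequality, take the tree of Lemma~\ref{lem:tree}. Consider a node of height at most $j$, and let $A$ be the set of leaves in its subtree. By Lemma~\ref{lem:narrow}, $x(A)\in\cN$. We claim that
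\[
D_j[x(A)]\leq\omega(A\cap C).
\]
For a leaf, this holds because $x(A)$ is the state of a piece of cost $\omega(A\cap C)$. Otherwise, the two children partition $A$ into sets $A_1$ and $A_2$. The states $x(A_1)$ and $x(A_2)$ are narrow and add up to $x(A)$, so the claim follows from~\eqref{eq:dp} by induction. The root has height less than $|\hC|\leq m$, and $x(\hC)=(T,0)$. Hence $D_m[(T,0)]\leq\omega(C)$.

To obtain a cut, store with each finite entry the set of edges that occur in the edge pieces of its multiset, and take the union whenever two entries are added. By Lemma~\ref{lem:sound}, the set stored with $D_m[(T,0)]$ is a multiway cut of weight at most $\omega(C)$.

There are $O(n^3)$ pieces and $m=O(n)$ rounds. Each round handles $|\cN|^2$ pairs of states, and a state has $O(n^2)$ bits. The running time follows from Lemma~\ref{lem:count}. Each finite entry is a sum of at most $2^m$ weights, so its bit length is polynomial in the size of the input.
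\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to establish the assumptions made at the start of Section~\ref{sec:sums}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the input does not include $k$ faces that cover the terminals, we find them as in~\cite{PvL}: the algorithm of Bienstock and Monma~\cite{BM} computes such a cover in time $2^{O(k)}n^{O(1)}$.

We treat each component $G'$ of $G$ separately, and skip it if it has fewer than two terminals. Each of the $k$ faces is contained in a face of $G'$, so at most $k$ faces of $G'$ cover the terminals of $G'$. Assign each of these terminals to one such face that has it on its boundary, and discard the faces that receive no terminal. The assumptions of Section~\ref{sec:sums} now hold, and Lemma~\ref{lem:algorithm} yields a minimum multiway cut of $G'$.

The union of these cuts over all components is a minimum multiway cut of $G$. The total running time is $2^{O(k^{3/2})}n^{O(\sqrt{k})}$.
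\end{proof}

\end{document}
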